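\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A note on one-sided free Stein kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'ebron, Fathi and Mai proved that a self-adjoint tuple has a free Stein kernel relative to any potential whose cyclic gradient is centered. We prove this with a two-term kernel, for which the Stein identity is a single telescoping sum of numbers. The argument uses only the definitions and does not require a trace. As corollaries, we recover the free Poincar\'e inequality and bounds on the free Stein discrepancy.
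\end{abstract}

MSC: 46L54; 60F05.

\section{Introduction}

Fix a von Neumann algebra $M$ with a faithful normal state $\varphi$, not necessarily tracial, and a tuple $X=(x_1,\dots,x_n)$ of self-adjoint elements of $M$. Write $\mathcal P=\mathbb C\langle t_1,\dots,t_n\rangle$. The following notion is due to Fathi and Nelson \cite{FN17}; the notation is explained in Section~2.

\begin{defn}
Let $V\in\mathcal P$. An element $A$ of $L^2(M_n(M\bar\otimes M^{op}),(\varphi\otimes\varphi^{op})\circ\Tr)$ is called a free Stein kernel for $X$ relative to $V$ if
\begin{equation}\label{eq:stein}
\langle[\mathcal DV](X),P(X)\rangle=\langle A,[\mathcal JP](X)\rangle\qquad\text{for all }P\in\mathcal P^n.
\end{equation}
The free Stein discrepancy $\Sigma^*(X|V)$ is the $L^2$-distance from the identity matrix $I=(1\otimes1)\otimes I_n$ to the set of these kernels.
\end{defn}

For $A=I$, equation \eqref{eq:stein} is the Schwinger--Dyson equation of a free Gibbs state, so the discrepancy measures its failure. Taking $P$ constant shows that there is no kernel unless $[\mathcal DV](X)$ is centered. The main theorem of C\'ebron, Fathi and Mai \cite[Theorem 1.2]{CFM} is the converse. We prove it in the following form.

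\begin{thm}\label{thm:main}
Let $V\in\mathcal P$, put $\xi_i=[\mathcal D_iV](X)$, and suppose that $\varphi(\xi_i)=0$ for all $i$. Then $X$ has a free Stein kernel relative to $V$, namely
\[
A=\big(\xi_ix_j\otimes1-\xi_i\otimes x_j\big)_{i,j=1}^n .
\]
\end{thm}

Classical Stein kernels, by contrast, can fail to exist even on the real line \cite{Dob25}.

There are two proofs of existence in \cite{CFM}. The first extends an unpublished one-variable formula of Peccati and Speicher. It uses the derivation $\delta(p)=p\otimes1-1\otimes p$, the product $\sharp$ of $\mathcal P\otimes\mathcal P^{op}$, and the identity
\begin{equation}\label{eq:delta}
\delta(p)=\sum_j\partial_jp\,\sharp\,\delta(t_j).
\end{equation}
The four-term kernel $\frac12\delta(\mathcal D_iV)\sharp\delta(t_j)$ is then checked by a computation in the $*$-algebra of matrices over $\mathcal P\otimes\mathcal P^{op}$, whose last step needs $\varphi$ to be a trace (Remark~\ref{rmq:mirror}). This is the kernel used in later work, such as \cite[Proposition 1.1]{CN21}. The second proof adapts \cite{CFP19}: it quotes Voiculescu's free Poincar\'e inequality, builds a Sobolev space, and applies the Riesz representation theorem. For one variable with a sufficiently regular law, Diez \cite{Die24} has a further construction by moment maps.

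Our simplification is to keep $\xi_i$ in the left leg of the tensor product. The right side of \eqref{eq:stein} then telescopes directly to the left side. The cancellation is the one that also underlies \eqref{eq:delta}, but here it is the entire proof. No auxiliary derivation, matrix computation or functional inequality is needed, and one argument covers all states.

Besides \cite{CFM}, the closest earlier work is the computation, for a trace, of the adjoint of a derivation given by a commutator. See Shlyakhtenko \cite[Proposition 2.6]{Shl04}, who builds on Voiculescu's dual systems \cite{Voi98}, and Charlesworth and Nelson \cite[Section 1.3]{CN22}. The tracial case of identity \eqref{eq:main} below can be extracted from their formulas by taking the commutator with $\xi^*\otimes1$. We have not seen this choice used to prove the existence theorem, and we do not rely on those formulas.

Section~2 contains the complete proof of Theorem~\ref{thm:main}. Section~3 is a supplement: it deduces from the same formula the free Poincar\'e inequality and the discrepancy bounds of \cite{CFM}, with one constant corrected.

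\section{Explicit formula}

We use the conventions of \cite{CFM}. The noncommutative and cyclic derivatives are the linear maps given on a monomial $p$ by
\[
\partial_jp=\sum_{p=at_jb}a\otimes b,\qquad \mathcal D_jp=\sum_{p=at_jb}ba,
\]
with one term for each occurrence of $t_j$ in $p$. We set $\mathcal DV=(\mathcal D_iV)_i$ and $\mathcal JP=(\partial_jP_i)_{i,j}$. Evaluation at $X$ replaces each $t_j$ by $x_j$. The inner products on $M$ and on $M\otimes M^{op}$ are
\[
\langle u,a\rangle=\varphi(ua^*),\qquad
\langle u\otimes v,a\otimes b\rangle=\varphi(ua^*)\,\varphi(b^*v).
\]
For tuples and matrices, one sums over the entries. All the associated norms are denoted by $\|\cdot\|_2$.

\begin{thm}\label{thm:formula}
For every $\xi\in M$ and $p\in\mathcal P$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n\big\langle\xi x_j\otimes1-\xi\otimes x_j,\,[\partial_jp](X)\big\rangle=\langle\xi-\varphi(\xi),\,p(X)\rangle .
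\end{equation}
\end{thm}

\begin{proof}
Both sides are antilinear in $p$, so we may take $p=t_{j_1}\cdots t_{j_d}$. For $0\le k\le d$, cut $p(X)$ into $a_k=x_{j_1}\cdots x_{j_k}$ and $b_k=x_{j_{k+1}}\cdots x_{j_d}$, with $a_0=b_d=1$. Since $x_{j_k}a_{k-1}^*=a_k^*$ and $b_k^*x_{j_k}=b_{k-1}^*$, the left side of \eqref{eq:main} is
\begin{align*}
\sum_{k=1}^d\langle\xi x_{j_k}\otimes1-\xi\otimes x_{j_k},\,a_{k-1}\otimes b_k\rangle
&=\sum_{k=1}^d\Big(\varphi(\xi a_k^*)\varphi(b_k^*)-\varphi(\xi a_{k-1}^*)\varphi(b_{k-1}^*)\Big)\\
&=\varphi(\xi\,p(X)^*)-\varphi(\xi)\varphi(p(X)^*).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi=\xi_i$ and $p=P_i$ in \eqref{eq:main}, and sum over $i$.
\end{proof}

The proof works for any centered tuple $(\xi_i)\in M^n$, whether or not it is a cyclic gradient. In particular, it covers the power series potentials of \cite{FN17}.

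\begin{rmq}\label{rmq:mirror}
Keep the hypotheses of Theorem~\ref{thm:main}. Placing $\xi_i$ in the right leg gives the matrix
\[
A'=\big(1\otimes x_j\xi_i-x_j\otimes\xi_i\big)_{i,j=1}^n .
\]
The $k$-th term of the sum above becomes $\varphi(a_{k-1}^*)\varphi(b_{k-1}^*\xi_i)-\varphi(a_k^*)\varphi(b_k^*\xi_i)$, so
\[
\langle A',[\mathcal JP](X)\rangle=\sum_i\varphi(P_i(X)^*\xi_i).
\]
The explicit matrix of \cite[Theorem 2.1]{CFM} is $(A+A')/2$, which is therefore a Stein kernel when $\varphi$ is a trace.

For other states it need not be one. Let $x_1,x_2$ be the two off-diagonal Pauli matrices, let $\varphi$ have density $\operatorname{diag}(2/3,1/3)$, and take $V=(t_1^2+t_2^2)/2$ and $P=(t_2,0)$. The left side of \eqref{eq:stein} is $\varphi(x_1x_2)\ne0$, whereas $(A+A')/2$ gives $\varphi(x_1x_2+x_2x_1)/2=0$.
\end{rmq}

\section{Free Poincar\'e inequality and discrepancy bounds}

The second construction in \cite{CFM} obtains a kernel from the Poincar\'e inequality. Formula \eqref{eq:main} lets us argue in the opposite direction.

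\begin{defn}
The free Poincar\'e constant $C_{opt}(X)$ is the least $C\ge0$ such that
\[
\|p(X)-\varphi(p(X))\|_2^2\le C\sum_{j=1}^n\|[\partial_jp](X)\|_2^2\qquad\text{for all }p\in\mathcal P.
\]
\end{defn}

Its finiteness is due to Voiculescu (see \cite{Dab10}), and the bound $4n\max_j\|x_j\|^2$ appears in \cite[Proposition 3.2]{CFM}. Put $y_j=x_j-\varphi(x_j)$ and $S=\sum_jy_j^2$.

\begin{prop}\label{prop:poincare}
We have $C_{opt}(X)\le\|S\|+\varphi(S)\le4n\max_j\|x_j\|^2$.
\end{prop}

\begin{proof}
For $\xi\in M$ we have $\xi x_j\otimes1-\xi\otimes x_j=\xi y_j\otimes1-\xi\otimes y_j$, and the last two tensors are orthogonal. Hence
\begin{equation}\label{eq:norm}
\sum_j\|\xi x_j\otimes1-\xi\otimes x_j\|_2^2=\varphi(\xi S\xi^*)+\varphi(S)\|\xi\|_2^2\le\big(\|S\|+\varphi(S)\big)\|\xi\|_2^2 .
\end{equation}
For $\xi=p(X)-\varphi(p(X))$, the right side of \eqref{eq:main} is $\|\xi\|_2^2$, and Cauchy--Schwarz gives the first inequality. The second holds because $\|S\|+\varphi(S)$ is the norm of $S+\varphi(S)=\sum_j\big(x_j^2-2\varphi(x_j)x_j+\varphi(x_j^2)\big)$.
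\end{proof}

We turn to the two estimates from which \cite{CFM} derives, through \cite{FN17}, a rate in the free central limit theorem; we do not repeat that derivation. The first estimate is \cite[Theorem 3.3]{CFM}, whose classical model is in \cite{CFP19}. The second is the moment bound of \cite[Theorem 2.1]{CFM}, with the correction explained in Remark~\ref{rmq:sharp}. Write $V_0=\frac12\sum_it_i^2$.

\begin{thm}\label{thm:bounds}
\textup{(i)} If $\Xi=[\mathcal DV](X)$ is centered, then
\[
\Sigma^*(X|V)^2\le n+C_{opt}(X)\|\Xi\|_2^2-2\operatorname{Re}\langle\Xi,X\rangle .
\]
\textup{(ii)} If $\varphi$ is a trace, $\varphi(x_i)=0$ and $\varphi(x_ix_j)=\delta_{ij}$ for all $i,j$, then
\[
\Sigma^*(X|V_0)^2\le n^2(m_4+1)/2,\qquad\text{where } m_4=\max_i\varphi(x_i^4).
\]
\end{thm}

\begin{proof}
The Jacobian of $(t_1,\dots,t_n)$ is $I$, so every Stein kernel $B$ satisfies
\begin{equation}\label{eq:square}
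\|B-I\|_2^2=n+\|B\|_2^2-2\operatorname{Re}\langle\Xi,X\rangle .
\end{equation}

(i) Let $B$ be the orthogonal projection of the kernel $A$ of Theorem~\ref{thm:main} onto the closure of $\{[\mathcal JP](X):P\in\mathcal P^n\}$. It is again a Stein kernel, and
\[
|\langle B,[\mathcal JP](X)\rangle|=|\langle\Xi,P(X)-\varphi(P(X))\rangle|\le C_{opt}(X)^{1/2}\,\|\Xi\|_2\,\|[\mathcal JP](X)\|_2 .
\]
Letting $[\mathcal JP](X)$ tend to $B$ gives $\|B\|_2^2\le C_{opt}(X)\|\Xi\|_2^2$. Now apply \eqref{eq:square}.

(ii) Here $\Xi=X$, and we take the kernel $B=(A+A')/2$ of Remark~\ref{rmq:mirror}. By \eqref{eq:norm} and traciality, $\|A\|_2^2=\varphi(S^2)+n^2$. The same computation gives $\|A'\|_2=\|A\|_2$. As $X$ is centered, $\langle A_{ij},A'_{ij}\rangle=2\varphi(x_ix_j)^2=2\delta_{ij}$. Thus $\|B\|_2^2=(\varphi(S^2)+n^2)/2+n$, and \eqref{eq:square} yields
\[
\|B-I\|_2^2=(\varphi(S^2)+n^2)/2 .
\]
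Finally, $\varphi(S^2)=\sum_{i,j}\varphi(x_i^2x_j^2)\le n^2m_4$ by Cauchy--Schwarz.
\end{proof}

Part (i) with $V=V_0$ gives \cite[Corollary 3.4]{CFM}, the quantitative form of Biane's characterization of semicircular families \cite{Bia03}.

\begin{cor}\label{cor:biane}
If $X$ is centered and $\sum_i\varphi(x_i^2)=n$, then $C_{opt}(X)\ge1+\Sigma^*(X|V_0)^2/n$.
\end{cor}

\begin{rmq}\label{rmq:sharp}
The arXiv version of \cite{CFM} states the moment bound with the smaller constant $(n^2+n^2m_4-n)/2$, which is too small. Let $n=1$ and let $x$ take the values $\pm1$ with equal probability, so that this constant is $1/2$. For $p=t^3-2t$ we have $p(x)=-x$ and $[\partial p](x)=x\otimes x$, a unit vector orthogonal to $1\otimes1$. Every Stein kernel $B$ relative to $V_0$ thus has $\langle B-I,x\otimes x\rangle=-1$, whence $\Sigma^*(x|V_0)\ge1$. It follows that Theorem~\ref{thm:bounds}, Corollary~\ref{cor:biane} and the first inequality of Proposition~\ref{prop:poincare} are all equalities in this example.
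\end{rmq}

\end{document}
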